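# Central stability implies higher central stability for VIC and SI in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patzt proved that a module over a stability category has a free resolution generated in finite ranks if and only if all its central stability homology groups vanish stably. We give a criterion under which it suffices that the first two groups vanish. We then treat VIC(F) and SI(F), for every field F of characteristic p > 0 and every coefficient ring in which p is invertible. If a module is presented in ranks ≤ d, the i-th term of its resolution can be generated in ranks ≤ 4d+i−2. The previous bounds were exponential in i, and required F finite and coefficients of characteristic zero. The slope in i is optimal, and for infinite F the hypothesis on the coefficients is necessary.

## 1. Introduction

Let $\mathcal C=U\mathcal G$ be a stability category in the sense of [P]. Its objects are the natural numbers, called ranks, and $\mathcal C(m,n)=G_n/G_{n-m}$. The groups $\mathrm{GL}_n(F)$ give $\mathrm{VIC}(F)$, and the groups $\mathrm{Sp}_{2n}(F)$ give $\mathrm{SI}(F)$.

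Fix a commutative ring $R\neq0$. A *module* is a functor $V$ from $\mathcal C$ to $R$-modules. It is *freely generated in ranks $\le d$* if it is a direct sum of functors $R[\mathcal C(m,-)]$ with $m\le d$. It is *presented in ranks $\le d$* if it is the cokernel of a map between two such modules. The *central stability homology* $\widetilde H_i(V)_n$, for $i\ge-1$, is the homology of Patzt's complex with terms $\operatorname{Ind}_{G_{n-i-1}}^{G_n}V_{n-i-1}$. Consider three conditions.

- **(a)** $V$ has a resolution by modules that are each freely generated in finite ranks.
- **(b)** For every $i$, $\widetilde H_i(V)_n=0$ for $n\gg0$.
- **(c)** $\widetilde H_{-1}(V)_n=\widetilde H_0(V)_n=0$ for $n\gg0$, that is, $V$ is *centrally stable*.

Patzt's Theorem A says that (a) and (b) are equivalent if the constant module satisfies (b). This hypothesis is called H3. Its quantitative form [P, Theorem 5.7] produces the $i$-th term of a resolution from vanishing ranges for all of $\widetilde H_{-1},\dots,\widetilde H_{i-1}$.

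### Previous results

The best results I know that establish (a) and (b) over VIC and SI are the following.

- Polynomial modules satisfy them by [P, Theorem B], under an extra hypothesis H4. Miller, Patzt and Petersen [MPP] removed H4 and obtained linear ranges.
- For $F$ finite and $R$ Noetherian, finitely generated modules satisfy them by Putman and Sam [PS]. This gives no ranges.
- For $F$ finite and $R$ a field of characteristic zero, Miller and Wilson [MW] treated all modules presented in ranks $\le d$. They bound the generators of the $i$-th term of a resolution by
$$3^{i-1}d\quad\text{for SI},\qquad 3^{i-1}\left(d+\tfrac12\right)-\tfrac12\quad\text{for VIC}.$$

Linear bounds in terms of a presentation are known for FI, by Church and Ellenberg [CE]. They are also known for finitely generated modules over the related category VI of a finite field, with $p$ invertible, by Nagpal [N] and Gan and Li [GL].

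### New results

Let $T_0(V)_n$ be the quotient of $V_n$ by the images of all $V_m$ with $m<n$. Let $T_i$ be the left derived functors of $T_0$, and put $t_i(V)=\sup\{n:T_i(V)_n\ne0\}$.

**Theorem 1.** *Let $F$ be any field of characteristic $p>0$, let $\mathcal C$ be $\mathrm{VIC}(F)$ or $\mathrm{SI}(F)$, and suppose that $p$ is invertible in $R$. Then (a), (b) and (c) are equivalent.*

*More precisely, let $d\ge1$. Suppose that $\widetilde H_{-1}(V)_n=\widetilde H_0(V)_n=0$ for $n>d$, or more generally that $V$ is presented in ranks $\le d$. Then:*

1. *$V$ has a free resolution $P_\bullet$ with $P_0,P_1$ generated in ranks $\le d$, and $P_i$ generated in ranks $\le 4d+i-2$ for $i\ge2$.*
2. *$\widetilde H_i(V)_n=0$ for all $i\ge-1$ and $n>4d+2i$.*

*In addition:*

3. *Every homology module $X$ of a complex of modules presented in ranks $\le d$ satisfies $t_i(X)\le4d+i$ for all $i\geq 0$.*

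No finite generation or Noetherian hypothesis is needed. By (3), the modules presented in finite ranks form an abelian category, so $\mathcal C$ is degree-wise coherent in the sense of [MPP]. To my knowledge this is new whenever $F$ is infinite, and also for finite $F$ with coefficients such as $\mathbb Z[1/p]$ or $\mathbb F_\ell$, $\ell\ne p$.

In the setting of [MW], part (1) improves their bound for every $i\ge3$ and shows that the Castelnuovo–Mumford regularity is finite. For $i=2$ their bound remains at least as good.

The method gives a criterion for every stability category. An *envelope* of $\mathcal C$ is an essentially small category $\mathcal S$ containing $\mathcal C$ as a full subcategory, such that:

- all morphisms of $\mathcal S$ are monic, and pullbacks exist;
- there is an isomorphism-invariant function $\dim:\operatorname{Ob}\mathcal S\to\mathbb N$ that increases strictly along non-isomorphisms.

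A presheaf $K$ on $\mathcal S$ is *flabby on $W$* if finitely many elements $\mu_i\in K(U_i)$, given on subobjects $U_i\subseteq W$ and agreeing on pairwise intersections, are always the restrictions of one element of $K(W)$.

**Theorem 2.** *Let $\mathcal C$ be any stability category and $\mathcal S$ an envelope. Let $\delta$ be the dimension of the object $d$. Suppose that there are $k\ge1$ and $b\geq 0$ such that, for all $W$ with $\dim W\le\delta$:*

- *$\widetilde H_i(R[\mathcal S(W,-)])_n=0$ for $i\ge -1$ and $n>k(i+1)+b$;*
- *$R[\mathcal S(-,n)]$ is flabby on $W$ for $n>b$.*

*Then every module $V$ presented in ranks $\le d$ has $\widetilde H_i(V)_n=0$ for $n>k(i+\delta+2)+b$. If such $k,b$ exist for every $d$, then (a), (b) and (c) are equivalent.*

**Theorem 3.** *Let $F$ have characteristic $p>0$, and let $\mathcal C$ be $\mathrm{VIC}(F)$ or $\mathrm{SI}(F)$.*

1. *For each $d\ge1$, some module presented in ranks $\le d$ has $t_i=d+i-1$ for all $i$.*
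2. *If $F$ is infinite and $p$ is not invertible in $R$, some module presented in ranks $\le6$ has $t_2=\infty$. It satisfies (c), but neither (a) nor (b).*

Thus H3 alone does not make (c) equivalent to (a) and (b). For infinite $F$, the equivalence holds exactly when $p$ is invertible in $R$. I do not determine the optimal coefficient of $d$ in Theorem 1, which lies between 1 and 4. The case of finite $F$ with $p$ not invertible also remains open here.

The main new ingredient is the flabbiness theorem of Section 5. As in [N], the invertibility of $p$ is used to average over finite $p$-groups.

## 2. Homological preliminaries

Let $\Lambda$ be a commutative ring over which $R$ is an algebra. Presheaves take values in $\Lambda$-modules. Put $E_n=\Lambda[\mathcal C(-,n)]$.

A *free complex* $C$ is a nonnegatively graded chain complex of direct sums of presheaves $E_m$. By Yoneda's lemma, its differentials are matrices of linear combinations of morphisms. Replacing each $E_m$ by $V_m$ gives the complex $C\otimes V=C\otimes_{\mathcal C}V$, which is an exact functor of $V$.

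Let $S_n$ be the quotient of $E_n$ that equals $\Lambda[G_n]$ in rank $n$ and is zero elsewhere. If $C$ is a free resolution of $S_n$, then
$$H_j(C\otimes V)=T_j(V)_n. \tag{2.1}$$
Indeed, both sides are homological δ-functors, agree for $j=0$, and vanish on free modules for $j>0$. In particular, $T_j$ is unchanged by restricting coefficients.

After choosing coset representatives, Patzt's complex in rank $n$ also comes from a free complex $D$:
$$D_j=\bigoplus_{G_n/G_{n-j}}E_{n-j},\qquad H_j(D\otimes V)=\widetilde H_{j-1}(V)_n. \tag{2.2}$$

**Lemma 2.1.**

1. *Let $d_0\le d_1\le\cdots\le\infty$. Then $V$ has a free resolution with each $P_i$ generated in ranks $\le d_i$ if and only if $t_i(V)\le d_i$ for all $i$. In particular, $V$ is presented in ranks $\le d$ if and only if $t_0(V),t_1(V)\le d$.*
2. *If $\widetilde H_{-1}(V)_n=\widetilde H_0(V)_n=0$ for $n>d$, then $V$ is presented in ranks $\le d$.*

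*Proof.* (1) Necessity is clear. Conversely, $t_0(V)\le d_0$ gives a surjection $P_0\to V$ with $P_0$ freely generated in ranks $\le d_0$. Its kernel $K$ has $t_0(K)\le\max(d_0,d_1)=d_1$, and $t_i(K)=t_{i+1}(V)$ for $i\ge1$. Now iterate.

(2) The sequence $D_1\to D_0\to S_n\to0$ is exact. It therefore extends to a free resolution whose degree 2 term contains $D_2$ as a summand, with its given differential. By (2.1), $T_0(V)_n=\widetilde H_{-1}(V)_n$, and $T_1(V)_n$ is a quotient of $\widetilde H_0(V)_n$. ∎

## 3. Flabby presheaves and the general criterion

Fix an envelope $\mathcal S$. Extend $E_n$ to the presheaf $\Lambda[\mathcal S(-,n)]$, and let $M_W$ be the module $\Lambda[\mathcal S(W,-)]$ on $\mathcal C$. A free complex $C$ then becomes a complex of presheaves on $\mathcal S$, with
$$C(W)=C\otimes M_W.$$
Write $\Omega_j=\ker(C_j\to C_{j-1})$, so that $\Omega_0=C_0$.

For $Z\subseteq W$, let $[Z,W]$ be the poset of intermediate subobjects. A family $\mu_i\in K(U_i)$ is *compatible* if its members agree on pairwise intersections. Call $K$ *flabby on $[Z,W]$* if every finite compatible family in this interval extends to $K(W)$. Taking $Z$ to be the least subobject gives flabbiness on $W$.

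Flabbiness is automatic when $Z=W$, and it passes to subintervals and direct sums. A compatible family extends uniquely to the closure of its index set under intersections. By induction on the size of the family, flabbiness is equivalent to the following property.

> **(∗)** If $U,U_1,\dots,U_s\in[Z,W]$ and $\mu\in K(U)$ vanishes on every $U\cap U_i$, then some $\nu\in K(W)$ satisfies $\nu|_U=\mu$ and $\nu|_{U_i}=0$ for all $i$.

The next lemma adapts the usual properties of flabby sheaves.

**Lemma 3.1.** *Let $0\to K'\to K\to K''\to0$ be a sequence of presheaves.*

1. *Let $\mathcal L$ be a finite, intersection-closed set of subobjects of some object, each containing $Z$. Suppose that, for each $U\in\mathcal L$, the sequence is exact at $U$ and $K'$ is flabby on $[Z,U]$. Then every compatible family in $K''$ on $\mathcal L$ lifts to a compatible family in $K$.*
2. *Suppose that the sequence is exact on $[Z,W]$, that $K$ is flabby on $[Z,W]$, and that $K'$ is flabby on $[Z,U]$ for all $Z\subseteq U\subsetneq W$. Then $K''$ is flabby on $[Z,W]$.*

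*Proof.* (1) Construct the lifts in order of increasing dimension. At $U$, choose any lift. The differences between its restrictions and the lifts already chosen on smaller members form a compatible family in $K'$. Extend this family to $K'(U)$ and subtract.

(2) There is nothing to prove for a family whose index set includes $W$. Any other family lifts to $K$ by (1). Extend the lift to $K(W)$ and project. ∎

**Proposition 3.2.** *Let $C$ be a free complex, and let $\delta$ be the dimension of the object $d$. Suppose that for all $0\le j\le i$ and all $W$ with $\dim W\le\delta$,*
$$H_j(C(W))=0\quad\text{and}\quad \Omega_{j+1}\text{ is flabby on }W.$$
*Then $H_i(C\otimes X)=0$ for every homology module $X$ of a complex $V^\bullet$ of modules presented in ranks $\le d$.*

*Proof.* Restrict all presheaves to objects of dimension $\le\delta$. Let $\mathcal C^{\le d}$ be the full subcategory on ranks $\le d$. If $V$ is presented in ranks $\le d$, then
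$$E_m\otimes_{\mathcal C^{\le d}}V\longrightarrow V_m$$
is an isomorphism for every $m$. This holds for free $V$ by Yoneda's lemma, and in general by right exactness.

For a presheaf $K$, let $\tau(K)$ be the homology of $K\otimes_{\mathcal C^{\le d}}V^\bullet$ in the degree defining $X$. The functor $\tau$ is $\Lambda$-linear and commutes with filtered colimits. Also $\tau(E_m)=X_m$ naturally in $m$. Hence $\tau(C)=C\otimes X$.

Let $\mathcal L$ be a finite, intersection-closed set of subobjects of the object $m$, each of dimension $\le\delta$. Let $E_{\mathcal L}\subseteq E_m$ be spanned by the morphisms that factor through a member of $\mathcal L$. A map $E_{\mathcal L}\to K$ is exactly a compatible family $(\mu_U)_{U\in\mathcal L}$: it sends the composite of $\phi:W\to U$ with the inclusion to $\phi^*\mu_U$. By Lemma 3.1(1), every map $E_{\mathcal L}\to\Omega_j$ with $j\le i$ therefore lifts through $\partial:C_{j+1}\to\Omega_j$.

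Each $E_{\mathcal L}$ is finitely generated, and $E_m$ is their directed union. So $C$ is the directed union of subcomplexes $C'$ whose terms are finite direct sums of presheaves $E_{\mathcal L}$. To obtain such a subcomplex containing finitely many given elements, choose its terms in descending order of degree.

Let $\iota:C'\to C$ be the inclusion. Starting from $s_{-1}=0$, we construct maps $s_j:C'_j\to C_{j+1}$ for $j\le i$ with
$$\partial s_j+s_{j-1}\partial=\iota .$$
This is possible because, inductively, $\iota-s_{j-1}\partial$ takes values in $\Omega_j$ and hence lifts. Thus $H_i(\tau C')\to H_i(\tau C)$ is zero. Since $H_i(\tau C)=\operatorname{colim}H_i(\tau C')$, this group vanishes. ∎

**Proof of Theorem 2.** Take $\Lambda=R$ and $C=D$ as in (2.2). Put $q=i+\delta+2$ and let $n>kq+b$. For $j\le q$ and $\dim W\le\delta$, the hypotheses say that $H_j(D(W))=0$ and that $D_j$ is flabby on $W$.

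Apply Lemma 3.1(2) to $0\to\Omega_{j+1}\to D_{j+1}\to\Omega_j\to0$. Induction on $\dim W\le\delta$ shows that $\Omega_j$ is flabby on $W$ whenever $j+\dim W\le q$. Proposition 3.2 in degree $i+1$ gives $\widetilde H_i(V)_n=0$.

If the hypotheses hold for every $d$, then (c) implies (b) by Lemma 2.1(2). The first hypothesis for the object $0$ gives H3, so (a) and (b) are equivalent by Patzt's Theorem A. ∎

## 4. An envelope for VIC and SI

From now on, $F$ has characteristic $p>0$. We treat both categories together.

- For SI, a *space* is a finite-dimensional $F$-vector space with an alternating form, possibly degenerate.
- For VIC, a space also carries a grading $W=W^+\oplus W^-$ by isotropic subspaces. All subspaces and linear maps are then required to be graded.

Let $\mathcal S$ be the category of spaces and *embeddings*, meaning injective form-preserving maps. Let $\mathbb H$ be the nondegenerate plane. Every nondegenerate space is isomorphic to some $\mathbb H^n$, and these spaces form a category equivalent to $\mathcal C$. In the graded case, this is because an embedding of nondegenerate spaces amounts to an injection on the plus parts together with a left inverse. Thus $\mathcal S$ is an envelope, and the object $n$ has dimension $2n$.

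The *genus* of a space is half the rank of its form. It is additive under orthogonal sums, and it drops by at most one on passing to a hyperplane.

Let $\mathcal U(M)$ be the poset of nonzero nondegenerate subspaces of $M$. For nondegenerate $M\neq0$, put $\mathcal U^\circ(M)=\mathcal U(M)\setminus\{M\}$. Connectivity results of the following kind go back to Charney [Ch] and van der Kallen–Looijenga [KL]. We include a proof. Every poset counts as $(-2)$-connected.

**Lemma 4.1.** *If $M$ has genus $g$, then $\mathcal U(M)$ is $(g-2)$-connected. If $M\ne0$ is nondegenerate, then $\mathcal U^\circ(M)$ is $(g-3)$-connected.*

*Proof.* Induct on $\dim M$. For nondegenerate $M$ the first assertion is clear, since either $g=0$ or the poset has a greatest element.

For degenerate $M$, choose a hyperplane $M_0$ of genus $g$. Start from the $(g-2)$-connected poset $\mathcal U(M_0)$, and add the remaining elements $U$ in order of decreasing genus. If $U$ has genus $h$, its link when it is added is the join
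$$\mathcal U(U\cap M_0)*\mathcal U(U^\perp).$$
The two spaces have genera $h-1$ and $g-h$. So the join has connectivity at least $(h-3)+(g-h-2)+2=g-3$. Coning it off preserves $(g-2)$-connectedness.

For the second assertion, use any hyperplane $M_0$. Then $\mathcal U(M_0)$ is $(g-3)$-connected. The links are now $\mathcal U(U\cap M_0)*\mathcal U^\circ(U^\perp)$, which are $(g-4)$-connected. ∎

The groups $T_j(V)_n$ are the homology of the augmented poset complex
$$V(\mathbb H^n)\longleftarrow\bigoplus_{U_1}V(U_1)\longleftarrow\bigoplus_{U_1\subsetneq U_2}V(U_1)\longleftarrow\cdots, \tag{4.1}$$
where the $U_l$ are proper nondegenerate subspaces of $\mathbb H^n$, with zero allowed.

To see this, first take $V=M_W$. The complex splits over embeddings $\phi:W\to\mathbb H^n$. The summand for $\phi$ is the augmented chain complex of the poset of proper nondegenerate $U\supseteq\phi W$. Taking orthogonal complements identifies the homology in degree $j$ with
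$$\bigoplus_\phi\widetilde H_{j-1}\big(\mathcal U((\phi W)^\perp);\Lambda\big). \tag{4.2}$$
For nondegenerate $W$, these posets are empty or have a greatest element. So (4.1) has no higher homology on free modules, over any coefficient ring. It is exact in $V$ and has $H_0=T_0(V)_n$, which proves the claim.

Since $(\phi W)^\perp$ has genus at least $n-\dim W$, Lemma 4.1 gives
$$T_j(M_W)_n=0\qquad\text{for }n>j+\dim W. \tag{4.3}$$
If instead $X$ is a module concentrated in one rank $m<n$, then (4.1) gives
$$T_j(X)_n=\bigoplus_{U\cong\mathbb H^m}\widetilde H_{j-2}\big(\mathcal U^\circ(U^\perp);X(U)\big). \tag{4.4}$$
By Lemma 4.1, this vanishes for $n>m+j$.

**Lemma 4.2.** *For $n\ge1$, the presheaf $S_n$ on $\mathcal C$ has a free resolution $C^{(n)}$ such that:*

- *$C_0=E_n$ and $C_1=\bigoplus_{\psi:\mathbb H^{n-1}\to\mathbb H^n}E_{n-1}$;*
- *$C_j$ is a sum of presheaves $E_m$ with $n-j\le m\le n$;*
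- *$H_j(C^{(n)}(W))=0$ for every space $W$ with $n>j+\dim W$.*

*Proof.* The stated $C_1\to C_0$ presents $S_n$. Suppose that $C_0,\dots,C_{j-1}$ have been constructed, with $j\ge2$. Let $N$ be the kernel of $C_{j-1}\to C_{j-2}$ on $\mathcal C$.

Let $X$ be the module $\Lambda[G_m]$ concentrated in rank $m$. Then $N\otimes X$ is the quotient of $N(m)$ by the images from higher ranks. Dimension shifting gives an exact sequence
$$T_j(X)_n\to N\otimes X\to C_{j-1}\otimes X.$$
For $m<n-j$ both outer terms vanish, the first by (4.4). Since $N$ vanishes above rank $n$, descending induction shows that $N$ is generated in ranks $n-j,\dots,n$. This provides $C_j$. The last assertion follows from (2.1) and (4.3). ∎

## 5. The flabbiness theorem

In this section $\Lambda=\mathbb Z[1/p]$. Put
$$\Phi(Z,W)=2\dim W-\dim Z .$$

**Theorem 5.1.** *The presheaf $E_n$ is flabby on $[Z,W]$ whenever $n\ge\Phi(Z,W)-1$.*

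The proof is by induction on the *length* $\dim(W/Z)$, and uses two lemmas. Write $\Omega^{(n)}_j$ for the cycles of $C^{(n)}$.

**Lemma 5.2.** *Assume Theorem 5.1 for lengths $\le r$. If $[Z,W]$ has length $\le r$ and $n-j\ge\Phi(Z,W)$, then $\Omega_j^{(n)}$ is flabby on $[Z,W]$.*

*Proof.* Induct on the length, the case of length zero being trivial. For positive length we have $n-j\ge\Phi(Z,W)>\dim W$. By Lemma 4.2,
$$0\to\Omega^{(n)}_{j+1}\to C^{(n)}_{j+1}\to\Omega^{(n)}_j\to0$$
is exact on $[Z,W]$. The middle term is a sum of presheaves $E_m$ with $m\ge\Phi(Z,W)-1$, so it is flabby. For $Z\subseteq U\subsetneq W$ we have $n-j-1\ge\Phi(Z,U)$, so the first term is flabby on $[Z,U]$ by induction. Apply Lemma 3.1(2). ∎

Let $Fe$ be a one-dimensional space. For $Y\in[Z,W]$, let $L(Y)$ be the additive group $\operatorname{Hom}(Y/Z,Fe)$. Let $J(Y)=\Lambda[L(Y)]$ be its group algebra and $I(Y)$ the augmentation ideal. These are presheaves on $[Z,W]$.

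**Lemma 5.3.** *Suppose that $K$ is flabby on $[Y,W]$ for all $Z\subsetneq Y\subseteq W$. Then the pointwise tensor product $K\otimes_\Lambda I$ is flabby on $[Z,W]$.*

*Proof.* We first verify (∗) for $J$. The restriction $L(W)\to L(Y)$ is surjective. Its kernel $N_Y$ satisfies $N_{U\cap U_i}=N_U+N_{U_i}$.

Lift $\mu$ to $\tilde\mu\in J(W)$. The image of $\tilde\mu$ in $\Lambda[L(W)/(N_U+N_{U_i})]$ is zero. As $\tilde\mu$ has finite support, there is a finitely generated subgroup $\Gamma\subseteq N_U$ such that its image in every $\Lambda[L(W)/(\Gamma+N_{U_i})]$ is already zero. The group $\Gamma$ is a finite $p$-group. The average of the $\Gamma$-translates of $\tilde\mu$ restricts to $\mu$ on $U$ and to zero on each $U_i$. So $J$ is flabby.

Now let $\mathcal L\subseteq[Z,W]$ be finite and intersection-closed, with $Z,W\in\mathcal L$. For $Y\in\mathcal L$, let $Q_Y\subseteq J(Y)$ consist of the elements vanishing on all strictly smaller members of $\mathcal L$. This module is free, because $\Lambda$ is a principal ideal domain. By (∗), there is a linear map $\sigma_Y:Q_Y\to J(W)$ such that $\sigma_Y(\mu)$ restricts to $\mu$ on $Y$, and to zero on every member of $\mathcal L$ not containing $Y$.

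For $X\in\mathcal L$, consider
$$\bigoplus_{Y\in\mathcal L,\ Y\subseteq X}Q_Y\longrightarrow J(X),\qquad(\mu_Y)\mapsto\sum_Y\sigma_Y(\mu_Y)|_X .$$
This map is injective, as one sees by restricting to a minimal $Y$ with $\mu_Y\ne0$. For surjectivity, take $\mu\in J(X)$ and run through the $Y\subseteq X$ in order of increasing dimension. At each step $\mu|_Y\in Q_Y$, and subtracting $\sigma_Y(\mu|_Y)|_X$ kills this restriction without changing the earlier ones.

Under these isomorphisms, restriction maps become projections. The subpresheaf $I=\ker(J\to J(Z))$ corresponds to the summands with $Y\ne Z$. Hence, on $\mathcal L$, the presheaf $K\otimes I$ is a direct sum of presheaves $K^Y$ with $Y\neq Z$, where $K^Y(X)=K(X)$ if $X\supseteq Y$, and $K^Y(X)=0$ otherwise. Compatible families in $K^Y$ extend to $W$, because $K$ is flabby on $[Y,W]$. Every finite family of subspaces lies in some $\mathcal L$, so the lemma follows. ∎

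**Proof of Theorem 5.1.** Length zero is trivial. Suppose that $[Z,W]$ has positive length, that the theorem holds for smaller lengths, and that $n\ge\Phi(Z,W)-1$. We verify (∗) for $\mu\in E_n(U)$ and $U_1,\dots,U_s$. We may assume $U\ne W$.

*Step 1: reduction to an element coming from $\mathbb H^{n-1}$.* We have $n\ge\Phi(Z,U)+1>\dim U$. By Lemma 4.2, the sequence
$$0\to\Omega_1^{(n)}\to\bigoplus_\psi E_{n-1}\to E_n\to0$$
is exact on $[Z,U]$. By Lemma 5.2, its first term is flabby there.

Lift $\mu$ to the middle term. The restrictions of the lift to the $U\cap U_i$ form a compatible family in $\Omega_1^{(n)}$. Extend that family to $U$ and subtract. We obtain a finite sum $\mu=\sum_\psi\psi_*\mu_\psi$ in which every $\mu_\psi\in E_{n-1}(U)$ vanishes on every $U\cap U_i$.

It suffices to treat one summand. So write $\mathbb H^n=\mathbb H^{n-1}\perp\mathbb H$, and assume that $\mu\in E_{n-1}(U)\subseteq E_n(U)$.

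Choose a hyperplane $W'\subset W$ containing $U$. By induction $E_{n-1}$ is flabby on $[Z,W']$. Hence there is
$$\nu'=\sum_\phi c_\phi[\phi]\in E_{n-1}(W')\qquad\text{with}\qquad\nu'|_U=\mu,\quad\nu'|_{W'\cap U_i}=0. \tag{5.1}$$

*Step 2: extension to $W$ by averaging.* Choose $w\in W\setminus W'$, and a basis $e,f$ of the last summand $\mathbb H$ with $\langle e,f\rangle=1$. In the graded case take these vectors homogeneous, with $f$ of the same sign as $w$.

For an embedding $\phi:W'\to\mathbb H^{n-1}$, a vector $z\in\mathbb H^{n-1}$ and $t\in F$, define
$$\lambda_{\phi,z}(u)=\langle u,w\rangle-\langle\phi u,z\rangle\qquad(u\in W'),$$
$$\phi_{z,t}(u)=\phi(u)+\lambda_{\phi,z}(u)\,e\quad(u\in W'),\qquad\phi_{z,t}(w)=z+te+f.$$
The linear map $\phi_{z,t}:W\to\mathbb H^n$ is injective. It preserves the form on $W'$, and
$$\langle\phi_{z,t}u,\phi_{z,t}w\rangle=\langle\phi u,z\rangle+\lambda_{\phi,z}(u)=\langle u,w\rangle .$$
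So it is an embedding. In the graded case we need $t=0$ and $z$ of the same sign as $w$, and the choices below ensure this.

Split $\nu'$ into parts according to the restriction $\phi|_Z$. Since $Z\subseteq W'\cap U_i$, each part vanishes on every $W'\cap U_i$. Fix one part, with finite support $\Sigma$ and common restriction $\phi_0$ to $Z$. Make the following choices, taking $z_0$ and the $u_i$ of the same sign as $w$ in the graded case.

- Choose $z_0\in\mathbb H^{n-1}$ with $\langle\phi_0u,z_0\rangle=\langle u,w\rangle$ for all $u\in Z$. This is possible because $\phi_0$ is injective and $\mathbb H^{n-1}$ is nondegenerate.
- For each $i$ with $U_i\not\subseteq W'$, choose $u_i\in W'$ with $w+u_i\in U_i$.
- Let $A\subseteq\mathbb H^{n-1}$ be the additive subgroup generated by all $\phi(u_i)-\phi'(u_i)$ with $\phi,\phi'\in\Sigma$.
- Let $B\subseteq F$ be the additive subgroup generated by all $\lambda_{\phi,z}(u_i)$ with $\phi\in\Sigma$ and $z\in z_0+A$. In the graded case $B=0$.

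Both $A$ and $B$ are finite $p$-groups. For $u\in Z$, the value $\langle\phi_0u,\phi u_i\rangle=\langle u,u_i\rangle$ is independent of $\phi\in\Sigma$. So $A$ is orthogonal to $\phi_0Z$, and
$$\lambda_{\phi,z}|_Z=0\qquad(\phi\in\Sigma,\ z\in z_0+A). \tag{5.2}$$
Define
$$\epsilon(\phi)=\frac1{|A||B|}\sum_{z\in z_0+A}\ \sum_{t\in B}[\phi_{z,t}]\in E_n(W).$$

We claim that, for $\phi\in\Sigma$, the restriction $\epsilon(\phi)|_{U_i}$ depends only on $\phi|_{W'\cap U_i}$. If $U_i\subseteq W'$, this is immediate from the formulas.

Otherwise $U_i=(W'\cap U_i)\oplus F(w+u_i)$, and
$$\phi_{z,t}(w+u_i)=z'+t'e+f,\qquad z'=z+\phi(u_i),\quad t'=t+\lambda_{\phi,z}(u_i).$$
As $(z,t)$ runs through $(z_0+A)\times B$, the pair $(z',t')$ runs bijectively through $(z_0+\phi(u_i)+A)\times B$. This set is independent of $\phi\in\Sigma$. Moreover, for $u\in W'\cap U_i$,
$$\phi_{z,t}(u)=\phi(u)+\big(\langle u,w+u_i\rangle-\langle\phi u,z'\rangle\big)e.$$
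So $\phi_{z,t}|_{U_i}$ is determined by $(z',t')$ and $\phi|_{W'\cap U_i}$, which proves the claim.

Carry this out for every part, and put $\nu=\sum_\phi c_\phi\,\epsilon(\phi)$. Each part of $\nu'$ vanishes on $W'\cap U_i$, so the claim gives $\nu|_{U_i}=0$ for all $i$.

*Step 3: correction on $U$.* On $[Z,W]$, the rule $[\phi]\otimes[\lambda]\mapsto[\phi+\lambda]$ identifies $E_{n-1}\otimes J$ with a subpresheaf of $E_n$. Under this identification $\mu$ is $\mu\otimes[0]$.

By (5.2), $\nu|_U$ also lies in this subpresheaf. By (5.1), applying the augmentation $J(U)\to\Lambda$ to $\nu|_U$ gives $\mu$. Therefore
$$\xi=\mu-\nu|_U\in(E_{n-1}\otimes I)(U),$$
and $\xi$ vanishes on every $U\cap U_i$.

For $Z\subsetneq Y\subseteq W$ we have $n-1\ge\Phi(Y,W)-1$, so $E_{n-1}$ is flabby on $[Y,W]$ by induction. By Lemma 5.3, $\xi$ extends to an element $\tilde\xi\in E_n(W)$ vanishing on every $U_i$. Then $\nu+\tilde\xi$ is the element required by (∗). ∎

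## 6. Proof of Theorem 1

*Part (3).* Let $n>4d+i$, $j\le i$ and $\dim W\le2d$. Lemma 4.2 gives $H_j(C^{(n)}(W))=0$. Also
$$n-(j+1)\ge4d\ge\Phi(0,W),$$
so $\Omega^{(n)}_{j+1}$ is flabby on $W$ by Theorem 5.1 and Lemma 5.2. Proposition 3.2 and (2.1) give $T_i(X)_n=0$.

*Part (1).* By Lemma 2.1(2), we may assume that $V$ is presented in ranks $\le d$. Take an exact sequence
$$0\to K\to P_1\to P_0\to V\to0$$
with $P_0,P_1$ freely generated in ranks $\le d$. For $i\ge2$, the long exact sequences embed $T_i(V)$ in $T_{i-2}(K)$. Part (3) applies to $K$, so $t_i(V)\le4d+i-2$. Now use Lemma 2.1(1).

*Part (2).* Fields have stable rank and unitary stable rank one. By [P, Remark 5.6 and Proposition 5.10], a module $P$ freely generated in ranks $\le m$ therefore satisfies
$$\widetilde H_q(P)_n=0\qquad\text{for }n>2q+3+m .$$
Use the resolution from (1). By the hyperhomology spectral sequence, $\widetilde H_i(V)_n=0$ provided that $\widetilde H_{i-j}(P_j)_n=0$ for $0\le j\le i+1$. For $j\le1$, the threshold is at most $2i+3+d$. For $j\ge2$, it is $2i+4d+1-j$. Both are at most $4d+2i$.

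Thus (c) implies (a) and (b). Clearly (b) implies (c). Finally, (a) gives a presentation in finite ranks, so it implies (b) by part (2). ∎

As an application, we obtain a version of [P, Theorem C] without its Noetherian and finite generation hypotheses.

**Corollary 6.1.** *Let $1\to\mathcal N\to\mathcal G\to\mathcal Q\to1$ be a stability short exact sequence, with $\mathcal G$, $\mathcal Q$ and $\mathcal G\to\mathcal Q$ braided. Let $U\mathcal Q$ and $R$ be as in Theorem 1. If a $U\mathcal G$-module $V$ satisfies (b), then every $U\mathcal Q$-module $H_q(\mathcal N;V)$ satisfies (a) and (b).*

*If $\widetilde H_i(V)_n=0$ for all $i$ and $n>2i+a$, where $a\ge1$, then $H_q(\mathcal N;V)$ is presented in ranks $\le(a+2)4^q$.*

*Proof.* By [P, Proposition 8.4], there is a spectral sequence with
$$E^2_{s,q}=\widetilde H_s(H_q(\mathcal N;V))_n .$$
Its abutment vanishes in total degree $t$ if $\widetilde H_i(V)_n=0$ for all $i\le t$. The terms with $s\in\{-1,0\}$ have no outgoing differentials. Their incoming differentials come from positions $(s+r,q-r+1)$ with $r\ge2$. Induction on $q$ and Theorem 1 give the first assertion.

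For the second, put $b_0=a$ and $b_q=4b_{q-1}+4$. Then $b_q\ge2q+a$, and $b_q\ge4b_{q-r+1}+2r$ for $2\le r\le q+1$. The same induction, using Theorem 1(2), gives $E^2_{-1,q}=E^2_{0,q}=0$ for $n>b_q$. Finally $b_q\le(a+2)4^q$, and Lemma 2.1(2) applies. ∎

For mapping class groups with one boundary component and constant coefficients, one may take $a=2$ by [P, Remark 5.6]. So the $q$-th homology of their level $p$ subgroups, with coefficients in $\mathbb Z[1/p]$, is presented in ranks $\le4^{q+1}$.

## 7. Proof of Theorem 3

*Part (1).* Let $X$ be $R$, with trivial action, concentrated in rank $d-1$. By (4.4), $t_i(X)\le d-1+i$, so $X$ is presented in ranks $\le d$.

For $i\ge1$, the poset $\mathcal U^\circ(\mathbb H^i)$ has dimension $i-2$. The sums of coordinate planes form an $(i-2)$-sphere in it, so its top reduced homology is nonzero. By (4.4), $t_i(X)=d-1+i$. The case $i=0$ is clear.

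*Part (2).* Here vectors need not be homogeneous, and functions need not respect the grading. Any $s$ vectors lie in a subspace of dimension $\le2s$. Lemma 4.1, applied as in (4.2), gives two facts for $m\ge7$:

- any three vectors of $\mathbb H^m$ lie in a proper nondegenerate subspace;
- the poset of proper nondegenerate subspaces containing two given vectors is connected.

Fix $n\ge7$ and put $N=2n(p-1)$. For nondegenerate $M$, let $\mathcal A(M)$ be the space of homogeneous polynomial functions of degree $N$ on $M$. Let $\mathcal B(M)$ be the space of functions on $M\times M$ of the form
$$\Psi(v,v')=\sum_l g_l(v)\,\ell_l(v')^p,$$
with $g_l$ homogeneous of degree $N-p$ and $\ell_l$ linear. These spaces are finite-dimensional, and their $F$-duals are modules $X$ and $Y$, respectively. Restriction to the diagonal dualizes to a map $X\to Y$.

We claim that $t_0(X)$, $t_0(Y)$ and $t_1(Y)$ are at most 6. By (4.1) and duality, we must show that for $m\ge7$ the map $\mathcal A(\mathbb H^m)\to\lim_U\mathcal A(U)$ is injective and the map $\mathcal B(\mathbb H^m)\to\lim_U\mathcal B(U)$ is bijective. The limits run over proper nondegenerate subspaces.

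Injectivity follows from the first fact. By the second, an element of $\lim_U\mathcal B(U)$ glues to a function $\Psi$ on $\mathbb H^m\times\mathbb H^m$. Since $F$ is infinite, Lagrange interpolation shows that membership in $\mathcal B$ is equivalent to the following conditions:

- $\Psi$ is additive in its second variable;
- $\Psi(cv,c'v')=c^{N-p}c'^{\,p}\,\Psi(v,v')$ for $c,c'\in F$;
- $t\mapsto\Psi(v+tv'',v')$ is always a polynomial of degree $\le N-p$.

Each condition involves at most three vectors, so it holds by the first fact. This proves the claim.

Let $K$, $Q$ and $V^{(n)}$ be the kernel, image and cokernel of $X\to Y$. By the claim, $V^{(n)}$ is presented in ranks $\le6$. The dual of $K_m$ is the degree $N$ part of
$$F[x_1,\dots,x_{2m}]/(x_1^p,\dots,x_{2m}^p).$$
This is zero for $m<n$ and nonzero for $m=n$. Hence $T_0(K)_n\ne0$. Since $T_1(Y)_n=T_0(X)_n=0$, the connecting maps
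$$T_2(V^{(n)})_n\to T_1(Q)_n\to T_0(K)_n$$
are surjective. So $T_2(V^{(n)})_n\ne0$.

As $R/pR\ne0$, the functor $-\otimes_{\mathbb F_p}R/pR$ is faithful and exact. By (4.1), it commutes with each $T_j$. Therefore
$$V=\bigoplus_{n\ge7}V^{(n)}\otimes_{\mathbb F_p}R/pR$$
is presented in ranks $\le6$ and has $t_2(V)=\infty$. It satisfies (c), by [P, Theorem 5.7] applied to its presentation. It fails (a) by Lemma 2.1, and hence fails (b) by Patzt's Theorem A. ∎
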